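\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\n}[1]{\| #1 \|}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cR}{\mathscr{R}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\title{Kiehl's Theorem and the Oka Principle for Banach Vector Bundles in Rigid Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

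\begin{document}

\maketitle

\begin{abstract}
We determine when Kiehl's theorem holds for locally projective Banach sheaves of arbitrary rank. Such a sheaf on an affinoid space comes from a projective Banach module if and only if it does so in a neighbourhood of every Berkovich point, whereas an admissible cover is insufficient on every affinoid space of positive dimension. We also prove that a projective Banach module over a connected affinoid algebra is either finitely generated or potentially orthonormalisable. As a consequence, every Banach vector bundle of infinite rank on a connected affinoid or Stein space is trivial.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{Introduction}

Two theorems allow one to pass between modules and sheaves in rigid geometry. By J.\ Tate's theorem, a finitely generated module over an affinoid algebra defines an acyclic sheaf (cf.\ \cite{Tat71}). By R.\ Kiehl's theorem, a sheaf which is locally of this form is globally of this form (cf.\ \cite{Kie67b}). The theory of $p$-adic families of automorphic forms requires modules which are not finitely generated. R.\ Coleman developed Fredholm theory for orthonormalisable Banach modules in \cite{Col97}, and K.\ Buzzard extended it in \cite{Buz07} to their direct summands, the modules with property (Pr), which we call {\it projective}. Sheaves glued from projective Banach modules were then introduced by F.\ Andreatta, A.\ Iovita, and V.\ Pilloni (cf.\ the appendix of \cite{AIP15}), and they are the coefficients in the higher Coleman theory of G.\ Boxer and V.\ Pilloni (cf.\ \cite{BP21}).

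\vspace{0.1in}
Kiehl's theorem does not apply to these sheaves, and in those works acyclicity is obtained from a suitable formal model or a suitable cover. The general results on descent do not fill the gap. An example of O.\ Gabber shows that Kiehl's theorem fails for quasi-coherent sheaves (cf.\ \cite{Con06} \S 2.1). G.\ Andreychev proved descent for the derived category of solid modules in \cite{And21}, but the object obtained by gluing is then a complex, which need not be a Banach module, let alone a projective one. This leaves the problem of deciding which locally projective Banach sheaves on an affinoid space come from projective Banach modules, and of classifying those which do.

\vspace{0.1in}
We solve this problem over an arbitrary non-trivially valued complete non-Archimedean field, with no restriction on the rank or the singularities. The answer depends on the meaning of ``locally''. We say that a sheaf is a {\it Banach vector bundle} if it comes from a projective Banach module in a neighbourhood of every point of the Berkovich space. We prove in Theorem \ref{Kiehl} that the Banach vector bundles on an affinoid space are exactly the sheaves which come from projective Banach modules. For an admissible cover, one expects counterexamples in view of Gabber's example, and Theorem \ref{counterexamples} provides them in a strong form. In particular, the closed disc carries a non-zero locally orthonormalisable sheaf with no non-zero global section.

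\vspace{0.1in}
The classification is given in Theorem \ref{freeness}: over a connected affinoid algebra, a projective Banach module which is not finitely generated is potentially orthonormalisable. In infinite rank, the class of modules used by Buzzard therefore coincides up to isomorphism with the class used by Coleman. Over a field, this goes back to J.-P.\ Serre and L.\ Gruson (cf.\ \cite{Ser62} and \cite{Gru66}). Its algebraic model is the theorem of H.\ Bass that big projective modules are free (cf.\ \cite{Bas63}). We follow Bass in splitting off a large free summand and applying the Eilenberg swindle. The new difficulty is that infinitely many summands of rank one have to be split off with a common bound on the norms. We obtain this bound from the almost Noetherian property due to Kiehl (cf.\ \cite{Kie67a}) and the corona estimate of M.\ van der Put and W.\ Bartenwerfer (cf.\ \cite{Put74} and \cite{Bar80}).

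\vspace{0.1in}
Our application is an Oka principle. We prove in Theorem \ref{Oka} that every Banach vector bundle of infinite rank on a connected Stein space is trivial. For Hilbert bundles on complex Stein spaces, the corresponding statement follows from theorems of N.\ Kuiper and L.\ Bungart (cf.\ \cite{Kui65} and \cite{Bun68}). No spherical completeness is needed, although without it the open unit disc has non-trivial line bundles by the work of M.\ Lazard (cf.\ \cite{Laz62}).

\vspace{0.1in}
The paper is arranged as follows. The tools are collected in \S \ref{Preliminaries}. First, \S \ref{Banach modules} fixes the notation for Banach modules. Secondly, \S \ref{Banach sheaves} defines Banach sheaves and Banach vector bundles. Thirdly, \S \ref{Uniform estimates} derives the almost Noetherian property and the corona estimate in the forms which we need.

\vspace{0.1in}
In \S \ref{bundles versus modules}, we compare sheaves with modules. First, \S \ref{Gluing criterion} proves Kiehl's theorem for Banach vector bundles. Secondly, \S \ref{Counterexamples} shows that neighbourhoods cannot be replaced by admissible covers.

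\vspace{0.1in}
In \S \ref{projective versus free}, which is independent of \S \ref{bundles versus modules}, we classify projective Banach modules. In \S \ref{Application}, we combine the two results to treat quasi-Stein and Stein spaces.

\section{Preliminaries}
\label{Preliminaries}

Throughout, $k$ is a field complete with respect to a non-trivial non-Archimedean absolute value, $k^{\circ}$ is its valuation ring, and $\pi \in k$ satisfies $0 < |\pi| < 1$. Affinoid algebras and affinoid subdomains are strictly $k$-affinoid. For an affinoid algebra $A$, we write $\Sp(A)$ for the rigid space, whose points are the maximal ideals, and $\cM(A)$ for the Berkovich spectrum. The latter is compact for the weakest topology in which all the functions $x \mapsto |f(x)|$ with $f \in A$ are continuous. Our references for the basic theory are \cite{BGR84} and \cite{Ber90}.

\subsection{Banach modules}
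\label{Banach modules}

We equip an affinoid algebra $A$ with the residue norm of a surjection $k \ang{T_1,\dots,T_n} \to A$. This norm is ultrametric and submultiplicative, and it dominates the supremum seminorm. Its closed unit ball, denoted by $A_{\leq 1}$, is the image of $k^{\circ} \ang{T_1,\dots,T_n}$, and all ideals of $A$ are closed (cf.\ \cite{BGR84} \S 5.2.7 and \S 6.1.1). Morphisms of Banach modules are bounded linear maps, so an isomorphism need not be an isometry.

\vspace{0.1in}
For a set $I$ and a Banach $A$-module $M$, let $c_0(I,M)$ be the module of families in $M^I$ tending to $0$, with the supremum norm. We write $(\delta_i)_{i \in I}$ for the standard basis of $c_0(I,A)$, and $p_S$ for the projection onto $c_0(S,A)$ for $S \subset I$. A morphism $u \colon c_0(J,A) \to c_0(I,A)$ is the same as a bounded matrix $(u_{ij})$ each of whose columns tends to $0$, and its norm is $\sup_{i,j} \n{u_{ij}}$. The rows need not tend to $0$. We denote the ring of endomorphisms of $c_0(I,A)$ by $\End_I(A)$ and its unit group by $\GL_I(A)$.

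\vspace{0.1in}
A Banach $A$-module is {\it free} if it is isomorphic to some $c_0(I,A)$, and {\it projective} if it is a direct summand of a free one. In the terminology of \cite{Buz07}, these are the potentially orthonormalisable modules and the modules with property (Pr). The following is the Eilenberg swindle.

\begin{prp}
\label{swindle}
Let $I$ be an infinite set and $P$ a direct summand of $E = c_0(I,A)$. Then $P \oplus E \cong E$. If in addition $E$ is isomorphic to a direct summand of $P$, then $P \cong E$.
\end{prp}

\begin{proof}
Write $E = P \oplus Q$. Then $E \cong c_0(\N,E) \cong c_0(\N,P) \oplus c_0(\N,Q)$, and $P \oplus c_0(\N,P) \cong c_0(\N,P)$. This gives the first assertion. If $P \cong P' \oplus E$, then $P \cong P' \oplus E \oplus E \cong P \oplus E \cong E$.
\end{proof}

We also need Whitehead's identity, valid for a unit $g$ of any ring:
\begin{equation}
\label{Whitehead}
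\begin{pmatrix} g & 0 \\ 0 & g^{-1} \end{pmatrix}
=
\begin{pmatrix} 1 & g \\ 0 & 1 \end{pmatrix}
\begin{pmatrix} 1 & 0 \\ -g^{-1} & 1 \end{pmatrix}
\begin{pmatrix} 1 & g-1 \\ 0 & 1 \end{pmatrix}
\begin{pmatrix} 1 & 0 \\ 1 & 1 \end{pmatrix}
\begin{pmatrix} 1 & -1 \\ 0 & 1 \end{pmatrix}.
\end{equation}

\subsection{Banach sheaves}
\label{Banach sheaves}

Let $X$ be a separated rigid space. A {\it Banach sheaf} on $X$ is a sheaf $\cF$ of $\cO_X$-modules together with a structure of Banach $\cO_X(U)$-module on $\cF(U)$ for each affinoid open $U$, such that the restriction maps are bounded. Morphisms are required to be bounded on each affinoid open. If $X = \Sp(A)$ and $P$ is a projective Banach $A$-module, we put $\widetilde{P}(U) = P \widehat{\otimes}_A \cO_X(U)$. We write $c_0(I,\cO_X)$ for $U \mapsto c_0(I,\cO_X(U))$, and call a Banach sheaf {\it trivial} if it is isomorphic to some $c_0(I,\cO_X)$.

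\begin{prp}
\label{associated sheaf}
Let $X = \Sp(A)$. For a projective Banach $A$-module $P$, the presheaf $\widetilde{P}$ defines a Banach sheaf with $H^i(X,\widetilde{P}) = 0$ for all $i > 0$. The functor $P \mapsto \widetilde{P}$ is fully faithful, and its essential image is closed under direct summands.
\end{prp}

\begin{proof}
The augmented \v{C}ech complex of $\cO_X$ for a finite affinoid cover of an affinoid subdomain is exact by Tate's theorem. By the open mapping theorem, each cocycle has a primitive whose norm is at most a fixed multiple of its own. The complex therefore remains exact after applying $c_0(I,\cdot)$. This proves the first assertion for free modules, and hence for their summands. A morphism $\widetilde{P} \to \widetilde{Q}$ is determined by its effect on global sections, because $P$ spans a dense submodule of each $\widetilde{P}(U)$. Thus the functor is fully faithful. In particular, an idempotent endomorphism of $\widetilde{P}$ comes from one of $P$.
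\end{proof}

We say that a Banach sheaf $\cF$ is {\it projective on} an affinoid open $U$ if $\cF|_U \cong \widetilde{P}$ for a projective Banach $\cO_X(U)$-module $P$. It is then projective on every affinoid subdomain of $U$. We distinguish two local conditions.
\begin{itemize}
\item[(i)] The sheaf $\cF$ is {\it locally projective} if it is projective on each member of an admissible affinoid cover of $X$.
\item[(ii)] For $X = \Sp(A)$, the sheaf $\cF$ is a {\it Banach vector bundle} if every point of $\cM(A)$ has a neighbourhood of the form $\cM(\cO_X(U))$, where $U$ is an affinoid subdomain on which $\cF$ is projective. For general $X$, we require this of the restriction of $\cF$ to every affinoid open.
\end{itemize}
By compactness, a Banach vector bundle is locally projective.

\vspace{0.1in}
The following notation is used throughout \S \ref{bundles versus modules}. For $X = \Sp(A)$ and $f \in A$, put
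\[
Y_1 = \{ |f| \leq 1 \}, \qquad Y_2 = \{ |f| \geq 1 \}, \qquad Y_{12} = Y_1 \cap Y_2,
\]
and let $B_1$, $B_2$, and $B_{12}$ be their algebras. For $G \in \GL_I(B_{12})$, we define a locally projective Banach sheaf $\cF_G$, trivial on $Y_1$ and on $Y_2$, by
\[
\cF_G(U) = \{ (u_1,u_2) \mid u_i \in c_0(I,\cO_X(U \cap Y_i)), \ u_2 = G u_1 \text{ on } U \cap Y_{12} \}.
\]
By the sheaf property and the open mapping theorem, a Banach sheaf which is isomorphic to $c_0(I,\cO)$ on $Y_1$ and on $Y_2$ is isomorphic to $\cF_G$, where $G$ is the transition matrix. If $G = G_2 G_1$ with $G_i \in \GL_I(B_i)$, then $(u_1,u_2) \mapsto (G_1 u_1, G_2^{-1} u_2)$ shows that $\cF_G$ is trivial.

\subsection{Uniform estimates}
\label{Uniform estimates}

The first estimate is due to Kiehl (cf.\ \cite{Kie67a} \S 5). We include the short proof.

\begin{prp}
\label{almost Noetherian}
Let $A$ be an affinoid algebra, $m \in \N$, and $(v_j)_{j \in J}$ a bounded family in $A^m$. Then there is a finite subset $J' \subset J$ such that $\pi v_j \in \sum_{l \in J'} A_{\leq 1} v_l$ for all $j \in J$.
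\end{prp}

\begin{proof}
Put $R_n = k^{\circ} \ang{T_1,\dots,T_n}$. Call an $R_n$-module {\it almost Noetherian} if for every submodule $N$ and every $c \in k$ with $0 < |c| < 1$, the module $cN$ is contained in a finitely generated submodule of $N$. After scaling, the family lies in $(A_{\leq 1})^m$. So it suffices to show that finitely generated $R_n$-modules are almost Noetherian. If the valuation is discrete, then $R_n$ is Noetherian. Assume that it is dense. Every $c$ as above is then a product of two such elements, so the property is stable under extensions. It is also stable under quotients, and hence we only have to treat $R_n$ itself.

\vspace{0.1in}
We use induction on $n$. Let $N \neq 0$ be an ideal of $R_n$, and write $c = c_1 c_2$ with $|c_1|,|c_2| < 1$. Choose $g \in N$ with $\n{g} \geq |c_1| \sup_{h \in N} \n{h}$, and write $g = a g_0$ with $a \in k^{\circ}$ and $\n{g_0} = 1$. Then $a^{-1} c_1 N \subset R_n$. If $n = 0$, this gives $c_1 N \subset g R_0$. If $n > 0$, we may assume after an isometric change of variables that $g_0$ is distinguished in $T_n$. By Weierstrass division, $R_n/g_0 R_n$ is finite over $R_{n-1}$. The induction hypothesis, applied to the image of $a^{-1} c_1 N$ in this quotient, gives $h_1,\dots,h_s \in N$ with
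\[
c_2 a^{-1} c_1 N \subset (a^{-1} c_1 h_1, \dots, a^{-1} c_1 h_s, g_0).
\]
Multiplying by $a$, we obtain $cN \subset (h_1,\dots,h_s,g)$.
\end{proof}

The second estimate is the corona theorem, which for polydiscs is due to van der Put in dimension one and to Bartenwerfer in general (cf.\ \cite{Put74} and \cite{Bar80}). We need it for all affinoid algebras, with a constant independent of the number of functions. We deduce this form from two known facts on the polydisc $D^d = \Sp(k \ang{T_1,\dots,T_d})$.
\begin{itemize}
\item[(a)] The sheaf $\cO^{\circ \circ}$ of functions of supremum norm $< 1$ satisfies $H^i(D^d,\cO^{\circ \circ}) = 0$ for all $i > 0$ (cf.\ \cite{Bar82} and \cite{Put82} Theorem 3.15).
\item[(b)] Every Abelian sheaf on $D^d$ has vanishing cohomology in degrees $> d$ (cf.\ \cite{JP96} \S 2.5).
\end{itemize}

\begin{prp}
\label{corona}
Let $A$ be an affinoid algebra and $\rho, L > 0$. There is a constant $C = C(A,\rho,L) \geq 1$ with the following property. If $f_1,\dots,f_s \in A$ satisfy $\n{f_i} \leq L$ for all $i$ and $\max_i |f_i(x)| \geq \rho$ for all $x \in \Sp(A)$, then $\sum_i a_i f_i = 1$ for some $a_i \in A$ with $\n{a_i} \leq C$.
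\end{prp}

\begin{proof}
By scaling, we may assume $L = 1$.

\vspace{0.1in}
First, let $A = k \ang{T_1,\dots,T_d}$. Choose $a \in k$ with $0 < |a| \leq \min(\rho,1)$. Let $K_{\bullet}$ be the Koszul complex of $f_1,\dots,f_s$ with coefficients in the sheaf $\cO^{\circ \circ}$, and let $\cH_q$ be its homology sheaves. The subdomains $\{ |f_i| \geq |a| \}$ cover $D^d$. On the $i$-th of them, $a/f_i$ acts on $\cO^{\circ \circ}$, so multiplication by $a$ is null-homotopic on $K_{\bullet}$. Hence $a$ kills each $\cH_q$. The hypercohomology of $K_{\bullet}$ in degree $0$ is filtered by subquotients of the groups $H^q(D^d,\cH_q)$, so it is killed by $a^{d+1}$ by (b). By (a), it equals $\cO^{\circ \circ}(D^d)/\sum_i f_i \cO^{\circ \circ}(D^d)$. Thus $\pi a^{d+1} \in \sum_i f_i \cO^{\circ \circ}(D^d)$, and we can take $C = |\pi a^{d+1}|^{-1}$.

\vspace{0.1in}
Secondly, let $A$ be an integral domain. Take a Noether normalisation $R = k \ang{T_1,\dots,T_d} \subset A$, and let $r$ be the degree of the extension of fraction fields. In an algebraic closure, the conjugates of $A$ generate a finite $R$-algebra $B$. Let $\sigma_1,\dots,\sigma_r \colon A \to B$ be the $R$-embeddings, each repeated according to the inseparable degree. For variables $t_1,\dots,t_s$, put $F = \sum_i f_i t_i$. Its characteristic polynomial is
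\[
\prod_{j=1}^{r} (Y - \sigma_j F) = Y^r + c_1 Y^{r-1} + \dots + c_r,
\]
and $c_j \in R[t_1,\dots,t_s]$ because $R$ is normal. Every $y \in \Sp(R)$ lies under some $z \in \Sp(B)$, and the polynomials $(\sigma_j F)(z)$ in $t_1,\dots,t_s$ have Gauss norms in $[\rho,1]$. The Gauss norm is multiplicative. Hence all coefficients of the $c_j$ have norm $\leq 1$ in $R$, and the coefficients $b_{\nu}$ of $c_r$ satisfy $\max_{\nu} |b_{\nu}(y)| \geq \rho^r$ for all $y$. By the first case, $1$ is a linear combination of the $b_{\nu}$ with coefficients of norm $\leq C(R,\rho^r,1)$. By the identity
\[
c_r = - F (F^{r-1} + c_1 F^{r-2} + \dots + c_{r-1}),
\]
each $b_{\nu}$ is a linear combination of the $f_i$ with coefficients bounded by the norm of the map $R \to A$. The ultrametric inequality now gives a bound independent of $s$.

\vspace{0.1in}
Finally, let $A$ be arbitrary, with minimal primes $\mathfrak{p}_1,\dots,\mathfrak{p}_m$ and $(\mathfrak{p}_1 \cdots \mathfrak{p}_m)^N = 0$. The second case gives elements $u_l = \sum_i a_{li} f_i$ with $1 - u_l \in \mathfrak{p}_l$ and $\n{a_{li}} \leq C'$, where $C' \geq 1$ depends only on $A$ and $\rho$. Expanding $\prod_l (1-u_l)^N = 0$, we obtain the assertion with $C = (C')^{mN}$.
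\end{proof}

\section{Banach vector bundles versus projective Banach modules}
\label{bundles versus modules}

Let $X = \Sp(A)$ be an affinoid space. Kiehl's proof approximates a transition matrix on $Y_{12}$ by a matrix defined on $Y_2$. For an infinite matrix, this can be done entry by entry, but in general not in the operator norm. We show that it can be done in the operator norm when the matrix extends to a wider overlap, and that the theorem fails without such an extension.

\subsection{Gluing criterion}
\label{Gluing criterion}

\begin{thm}
\label{Kiehl}
For a Banach sheaf $\cF$ on $X$, the following are equivalent:
\begin{itemize}
\item[(i)] The sheaf $\cF$ is a Banach vector bundle.
\item[(ii)] There is a projective Banach $A$-module $P$ with $\cF \cong \widetilde{P}$.
\end{itemize}
Consequently, $\cF \mapsto \cF(X)$ is an equivalence from the category of Banach vector bundles on $X$ to that of projective Banach $A$-modules, and $H^i(X,\cF) = 0$ for every Banach vector bundle $\cF$ and all $i > 0$.
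\end{thm}

Three lemmata precede the proof. For a possibly non-commutative Banach $k$-algebra $\cR$ with a submultiplicative ultrametric norm, we write $\cR \ang{T^{\pm 1}}$ for the algebra of series $\sum_{n \in \Z} b_n T^n$ in a central variable $T$ with $\n{b_n} \to 0$ as $|n| \to \infty$. It carries the Gauss norm and has closed subalgebras $\cR \ang{T}$ and $\cR \ang{T^{-1}}$. All radii below belong to the dense subgroup $\sqrt{|k^{\times}|}$ of $(0,\infty)$. The first lemma is the usual factorisation lemma of Cartan.

\begin{lmm}
\label{Cartan}
If $z \in \cR \ang{T^{\pm 1}}$ and $\n{z} < 1$, then $1 + z = z_2 z_1$ for a unit $z_2$ of $\cR \ang{T^{-1}}$ and a unit $z_1$ of $\cR \ang{T}$.
\end{lmm}

\begin{proof}
Let $\Pi$ be the projection onto the terms of negative degree. The contraction $u \mapsto - \Pi(z + uz)$ of $T^{-1} \cR \ang{T^{-1}}$ has a fixed point $u$, and $\n{u} \leq \n{z}$. Then $z_1 = (1+u)(1+z)$ lies in $\cR \ang{T}$ and satisfies $\n{z_1 - 1} < 1$. Take $z_2 = (1+u)^{-1}$.
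\end{proof}

Let $f \in A$ and let $I$ be a set. Put $\cE = \End_I(A)$. With the notation of \S \ref{Banach sheaves}, the substitution $T \mapsto f$ defines compatible homomorphisms
\[
\cE \ang{T} \to \End_I(B_1), \qquad \cE \ang{T^{-1}} \to \End_I(B_2), \qquad \cE \ang{T^{\pm 1}} \to \End_I(B_{12}),
\]
because $f$ is power-bounded in $B_1$ and $f^{-1}$ is power-bounded in $B_2$.

\begin{lmm}
\label{expansion}
Let $r < 1 < r'$, and let $B$ be the algebra of $\{ r \leq |f| \leq r' \}$. For every $b \in \End_I(B)$, the restriction of $b$ to $Y_{12}$ lies in the image of $\cE \ang{T^{\pm 1}}$.
\end{lmm}

\begin{proof}
Put $w_n = \max(r^n,(r')^n)$ for $n \in \Z$. Consider the Banach algebra of series $\sum_{n \in \Z} a_n T^n$ with $a_n \in A$ and $\n{a_n} w_n \to 0$, normed by $\max_n \n{a_n} w_n$. It maps onto $B$ by $T \mapsto f$. By the open mapping theorem, there is a constant $C$ such that each entry of $b$ can be written as
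\[
b_{ij} = \sum_{n \in \Z} a_{ijn} f^n, \qquad \n{a_{ijn}} \leq C \n{b_{ij}} w_n^{-1}.
\]
For fixed $n$, the matrix $b_n = (a_{ijn})_{i,j}$ is bounded and its columns tend to $0$. So $b_n \in \cE$, and $\n{b_n} \leq C \n{b} w_n^{-1}$. Since $r < 1 < r'$, we have $w_n \to \infty$ as $|n| \to \infty$. Thus $\sum_n b_n T^n$ belongs to $\cE \ang{T^{\pm 1}}$, and it maps to the restriction of $b$.
\end{proof}

\begin{lmm}
\label{two pieces}
Let $f \in A$ and $r < r'$. If a Banach sheaf $\cF$ on $X$ is projective on $\{ |f| \leq r' \}$ and on $\{ |f| \geq r \}$, then it is projective on $X$.
\end{lmm}

\begin{proof}
Choose $m \geq 1$ and $c \in k^{\times}$ with $r^m < |c| < (r')^m$. Replacing $f$ by $f^m/c$, we may assume $r < 1 < r'$. By Proposition \ref{associated sheaf}, we are free to add a direct summand to $\cF$. After adding $c_0(I,\cO_X)$ for a sufficiently large infinite set $I$, we may assume by Proposition \ref{swindle} that $\cF$ is isomorphic to $c_0(I,\cO)$ on both subdomains. Then $\cF \cong \cF_g$, where $g \in \GL_I(B_{12})$ is the restriction of an invertible matrix on $\{ r \leq |f| \leq r' \}$. Adding $\cF_{g^{-1}}$, we are reduced to showing that $\cF_G$ is trivial for $G = \diag(g,g^{-1})$.

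\vspace{0.1in}
Let $\cR$ be the algebra of $2 \times 2$ matrices over $\cE$. By Lemma \ref{expansion}, the off-diagonal entries of the five factors in \eqref{Whitehead} lift to $\cE \ang{T^{\pm 1}}$. The lifted factors are triangular with diagonal entries $1$, so their product is a unit $\widehat{G}$ of $\cR \ang{T^{\pm 1}}$ with $\widehat{G}(f) = G$. If we truncate the lifts to Laurent polynomials, the product becomes a unit $H$ of $\cR[T,T^{-1}]$. For sufficiently long truncations, we have $\n{H^{-1} \widehat{G} - 1} < 1$. Lemma \ref{Cartan} then gives $\widehat{G} = H z_2 z_1$, and hence
\[
G = \bigl( H(f) z_2(f) \bigr) z_1(f).
\]
The matrix $z_1(f)$ is invertible over $B_1$. Since $f$ is a unit of $B_2$, the matrix $H(f) z_2(f)$ is defined and invertible over $B_2$. Therefore $\cF_G$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Kiehl}]
Clearly (ii) implies (i), and the final assertions follow from the equivalence and Proposition \ref{associated sheaf}. Assume (i). For each $x \in \cM(A)$, choose an affinoid subdomain $U_x$ on which $\cF$ is projective, a finite set $F_x \subset A$, and $\epsilon_x > 0$ such that $W_x(2 \epsilon_x) \subset \cM(\cO_X(U_x))$, where
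\[
W_x(\epsilon) = \bigl\{ y \in \cM(A) \bigm| \bigl| |f(y)| - |f(x)| \bigr| < \epsilon \text{ for all } f \in F_x \bigr\}.
\]
Finitely many of the sets $W_x(\epsilon_x)$ cover $\cM(A)$. Let $\{ f_1,\dots,f_n \}$ be the union of the corresponding sets $F_x$, and $\epsilon$ the minimum of the corresponding numbers $\epsilon_x$. We prove the following statement by descending induction on $j \in \{ 0,\dots,n \}$:
\begin{itemize}
\item[$(*_j)$] The sheaf $\cF$ is projective on every affinoid subdomain $U$ such that each of $|f_1|,\dots,|f_j|$ varies by less than $\epsilon$ on $\cM(\cO_X(U))$.
\end{itemize}
A subdomain as in $(*_n)$ is contained in one of the $U_x$, so $(*_n)$ holds. Assume $(*_j)$ with $j \geq 1$, and let $U$ be as in $(*_{j-1})$. Choose radii $t_1 < \dots < t_m$ with $m \geq 2$, $t_2 < \epsilon$, $t_{l+2} - t_l < \epsilon$ for all $l$, and $t_m \geq \n{f_j}$. Put $V_l = U \cap \{ |f_j| \leq t_l \}$. By $(*_j)$, the sheaf $\cF$ is projective on $V_2$ and on each $U \cap \{ t_l \leq |f_j| \leq t_{l+2} \}$. If it is projective on $V_{l+1}$, then Lemma \ref{two pieces}, applied to $V_{l+2}$ with $(f,r,r') = (f_j,t_l,t_{l+1})$, shows that it is projective on $V_{l+2}$. Hence it is projective on $V_m = U$. This proves $(*_{j-1})$. The statement $(*_0)$ contains (ii).
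\end{proof}

In other words, a descent datum of projective Banach modules is effective for every finite affinoid cover whose interiors cover $\cM(A)$.

\subsection{Counterexamples for admissible covers}
\label{Counterexamples}

The condition on the interiors cannot be removed. Put $R = |\pi|^{-1}$, and let $D$ be the closed disc $\{ |T| \leq R \}$.

\begin{thm}
\label{counterexamples}
\begin{itemize}
\item[(i)] Every affinoid space $X$ of positive dimension carries a locally projective Banach sheaf $\cF$ with $H^1(X,\cF) \neq 0$.
\item[(ii)] There is a non-zero locally projective Banach sheaf $\cF$ on $D$ with $\cF(D) = 0$.
\item[(iii)] There is a Banach $\cO(D)$-module which is not projective, but whose completed scalar extensions to $\{ |T| \leq 1 \}$ and $\{ 1 \leq |T| \leq R \}$ are free.
\end{itemize}
The sheaves in (i) and (ii) are trivial of countable rank on both members of a cover by two affinoid subdomains.
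\end{thm}

\begin{proof}
(i) Let $X = \Sp(A)$. Choose a prime ideal $\mathfrak{p}$ and a Noether normalisation $k \ang{T_1,\dots,T_d} \subset A/\mathfrak{p}$ with $d \geq 1$. Let $f \in A$ lift $T_1/\pi$. On $Z = \Sp(A/\mathfrak{p})$, the function $f$ has a zero, and the supremum norm satisfies $|fh|_Z = R |h|_Z$ for all $h \in A$ (cf.\ \cite{BGR84} Proposition 3.8.1/7). Put $G = \diag(f^n)_{n \geq 1}$, which is invertible over $B_{12}$.

\vspace{0.1in}
Assume $H^1(X,\cF_G) = 0$. Then the \v{C}ech differential $(u_1,u_2) \mapsto u_2 - G u_1$ is surjective. The vectors $f^{n-1} \delta_n$ are bounded over $B_{12}$. By the open mapping theorem, there are therefore a constant $C \geq 1$ and elements $a_n \in B_1$ and $b_n \in B_2$ of norm $\leq C$ with $f^{n-1} = b_n - f^n a_n$ on $Y_{12}$. The functions $1 + f a_n$ on $Y_1$ and $f^{1-n} b_n$ on $Y_2$ glue to an element $h_n \in A$. It takes the value $1$ at the zeros of $f$, and $|f^{n-1} h_n| \leq C$ everywhere. Hence $R^{n-1} \leq |f^{n-1} h_n|_Z \leq C$ for all $n$, a contradiction.

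\vspace{0.1in}
(ii) Take $X = D$ and $f = T$, and use the supremum norms. Let $I$ be the set of finite sequences of positive integers, and write $sm$ for the sequence $s$ followed by $m$. Define $N, \Delta \in \End_I(B_{12})$ by
\[
N \delta_s = \sum_{m \geq 1} \pi^m T^{-m} \delta_{sm}, \qquad \Delta \delta_{\emptyset} = \delta_{\emptyset}, \qquad \Delta \delta_{sm} = T^{3m} \delta_{sm}.
\]
Since $\n{N} < 1$, the matrix $G = \Delta (1+N)$ is invertible. Let $(u,v) \in \cF_G(D)$. Then
\[
v_{sm} = T^{3m} u_{sm} + \pi^m T^{2m} u_s.
\]
Suppose that some $u_s \in k \ang{T}$ has a non-zero coefficient $c$ in degree $l$. For $m > l$, the coefficient of $v_{sm}$ in degree $2m + l$ is $\pi^m c$. The norm of $v_{sm}$ on $\{ 1 \leq |T| \leq R \}$ is therefore at least $|c| R^{m+l}$. This contradicts the boundedness of $v$. Hence $u = 0$, and then $v = 0$.

\vspace{0.1in}
(iii) Put $A = \cO(D)$, $I = \{ (n,j) \mid 0 \leq j \leq n \}$, and $J = \{ (n,j) \mid 0 \leq j < n \}$, where $n$ ranges over the positive integers. Define $\Phi \colon c_0(J,A) \to c_0(I,A)$ by $\Phi \delta_{n,j} = T \delta_{n,j} - \delta_{n,j+1}$. We have $\n{\Phi u} = R \n{u}$, so the cokernel $M$ of $\Phi$ is a Banach module.

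\vspace{0.1in}
Over $\{ |T| \leq 1 \}$, delete the rows $(n,0)$ of $\Phi$. The result is block diagonal with blocks $-(1 - T s_n)$, where $s_n$ is a nilpotent shift matrix. The inverses of these blocks have norm $\leq 1$. Over $\{ 1 \leq |T| \leq R \}$, delete the rows $(n,n)$ instead. The blocks are then $T (1 - T^{-1} s'_n)$ with $s'_n$ a nilpotent shift matrix, and their inverses again have norm $\leq 1$. In both cases, the deleted coordinates span a complement of the image of $\Phi$. Hence both scalar extensions of $M$ are free.

\vspace{0.1in}
Let $m_n \in M$ be the class of $\delta_{n,0}$. The $k$-linear form $u \mapsto u_{n,0}(0)$ has norm $1$ and kills the image of $\Phi$, so $\n{m_n} \geq 1$. On the other hand, $T^n m_n$ is the class of $\delta_{n,n}$. Every morphism $\iota$ from $M$ to some $c_0(I',A)$ therefore satisfies $\n{\iota(m_n)} \leq \n{\iota} R^{-n}$. Such a morphism cannot have a bounded left inverse, so $M$ is not projective.
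\end{proof}

\begin{rmk}
Assertion (iii) contrasts with the theorem of Raynaud and Gruson that projectivity of an arbitrary module over a commutative ring is Zariski local (cf.\ \cite{RG71}). The transition matrix in (ii) also defines a sheaf on the whole affine line, and this sheaf has no non-zero global section. Thus the results of \S \ref{Application} also fail for sheaves which are only locally projective.
\end{rmk}

\section{Projective Banach modules versus free Banach modules}
\label{projective versus free}

We call an affinoid algebra {\it connected} if it is non-zero and has no idempotents other than $0$ and $1$.

\begin{thm}
\label{freeness}
Over a connected affinoid algebra, every projective Banach module is finitely generated or free.
\end{thm}

The proof rests on four lemmata. The first compensates for the fact that the rows of a matrix need not tend to $0$. It holds for every affinoid algebra $A$, and will be used again in \S \ref{Application}.

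\begin{lmm}
\label{clearing rows}
Let $u \colon c_0(J,A) \to c_0(I,A)$ be a morphism, $S \subset I$, and $\epsilon > 0$. There are sets $J' \subset J$ and $S \subset S' \subset I$, which are finite if $S$ is finite and have cardinality at most that of $S$ otherwise, and vectors $\eta_j$ for $j \in J$ with the following properties:
\begin{itemize}
\item[(i)] The vector $\eta_j$ has finite support contained in $J'$, and $\n{\eta_j} \leq |\pi|^{-1}$.
\item[(ii)] We have $\n{p_S u (\delta_j - \eta_j)} \leq \epsilon$.
\item[(iii)] We have $\n{(1 - p_{S'}) u \eta_j} \leq \epsilon$.
\end{itemize}
\end{lmm}

\begin{proof}
For a finite subset $F \subset S$, let $J_F$ be the set of $j \in J$ with $\n{p_{S \setminus F} u \delta_j} \leq |\pi| \epsilon$. These sets cover $J$. Proposition \ref{almost Noetherian}, applied to the bounded family $(p_F u \delta_j)_{j \in J_F}$ in $A^F$, gives a finite subset $J'_F \subset J_F$. For each $j \in J$, choose $F$ with $j \in J_F$, and then a vector $\eta_j$ supported in $J'_F$ with $\n{\eta_j} \leq |\pi|^{-1}$ and $p_F u \eta_j = p_F u \delta_j$. Since $J'_F \subset J_F$, we have $\n{p_{S \setminus F} u (\delta_j - \eta_j)} \leq \epsilon$, which gives (ii). Put
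\[
J' = \bigcup_F J'_F, \qquad S' = S \cup \{ i \in I \mid \n{u_{il}} > |\pi| \epsilon \text{ for some } l \in J' \}.
\]
Then (i) and (iii) hold. Each $F$ contributes finitely many elements to $J'$, and each $l \in J'$ contributes finitely many elements to $S'$. This gives the bounds on the cardinalities.
\end{proof}

For the rest of this section, $A$ is connected. For $x \in \Sp(A)$ and $e \in \End_I(A)$, we write $e(x)$ for the matrix over the residue field obtained by evaluation at $x$.

\begin{lmm}
\label{constant rank}
Let $e \in \End_I(A)$ be an idempotent and $x \in \Sp(A)$. If $e(x) = 0$, then $e = 0$. If $e(x)$ has finite rank, then the image of $e$ is finitely generated.
\end{lmm}

\begin{proof}
For $r \geq 1$, let $\mathfrak{a}_r$ be the ideal generated by the $r \times r$ minors of $e$. By $e = e^2$ and the Cauchy--Binet formula, each such minor is a convergent sum of products of two such minors. Since $\mathfrak{a}_r^2$ is closed, we obtain $\mathfrak{a}_r = \mathfrak{a}_r^2$. As $A$ is Noetherian and connected, $\mathfrak{a}_r$ is $0$ or $A$. The case $r = 1$ gives the first assertion.

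\vspace{0.1in}
Suppose that $e(x)$ has rank $r \geq 1$. Then $\mathfrak{a}_r = A$ and $\mathfrak{a}_{r+1} = 0$. Let $\Delta$ be an $r \times r$ minor with set of columns $F$. Border it by the row $i$ and the column $j$, and expand the resulting determinant, which is zero, along the new row. This gives $\Delta e_{ij} = \sum_{l \in F} c_{lj} e_{il}$, where $c_{lj}$ is independent of $i$ and $\n{c_{lj}} \leq \n{e}^r$. Hence $\Delta e u \in \sum_{l \in F} A e \delta_l$ for all $u \in c_0(I,A)$. Finitely many minors $\Delta$ generate the unit ideal, so finitely many columns generate the image of $e$.
\end{proof}

Now let $P$ be a projective Banach $A$-module which is not finitely generated. We realise $P$ as the image of an idempotent $e \in \End_I(A)$, where the cardinality $\kappa$ of $I$ is as small as possible. Then $\kappa$ is infinite. We call a set {\it small} if its cardinality is less than $\kappa$.

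\begin{lmm}
\label{tails}
For every small $S \subset I$ and every $x \in \Sp(A)$, we have $\n{(1 - p_S) e(x)} \geq 1$.
\end{lmm}

\begin{proof}
Assume the contrary. Every non-zero $v$ in the image of $e(x)$ then satisfies $\n{(1-p_S) v} < \n{v}$, so $p_S$ is isometric on this image. If $S$ is finite, then $e(x)$ has finite rank, and $P$ is finitely generated by Lemma \ref{constant rank}. This is a contradiction.

\vspace{0.1in}
Suppose that $S$ is infinite, and apply Lemma \ref{clearing rows} to $(e,S,\epsilon)$. By (ii) and the isometry, the value of $e(\delta_j - \eta_j)$ at $x$ has norm $\leq \epsilon$. Together with (iii), this gives $\n{(1 - p_{S'}) e(x)} \leq \epsilon$. Let $S''$ be the union of the sets $S'$ for $\epsilon = 1, 1/2, 1/3, \dots$. It has the same cardinality as $S$, and $(1 - p_{S''}) e(x) = 0$. Each column of $e$ has countable support, so we may enlarge $S''$ without changing its cardinality until $e$ preserves $c_0(S'',A)$.

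\vspace{0.1in}
Put $q = 1 - p_{S''}$. Then $qe = qeq$, so $qe$ is an idempotent. It vanishes at $x$, and hence $qe = 0$ by Lemma \ref{constant rank}. Thus $P$ is a direct summand of $c_0(S'',A)$, which contradicts the minimality of $\kappa$.
\end{proof}

The next lemma is the main step. It produces a summand of rank one which is almost disjoint from a given small set of coordinates, with a bound independent of that set. For a finite set $F \subset I$, put $\lambda_F(v) = \sum_{i \in F} v_i$. This is an $A$-linear form of norm $\leq 1$ on $c_0(I,A)$.

\begin{lmm}
\label{unimodular}
There is a constant $C$ with the following property. For every small $S \subset I$, there are $v \in P$ and a finite set $F \subset I \setminus S$ such that
\[
\n{v} \leq C, \qquad \n{p_S v} \leq 1/2, \qquad \lambda_F(v) = 1.
\]
\end{lmm}

\begin{proof}
Let $C_1 = C(A,|\pi|,\n{e})$ be the constant of Proposition \ref{corona}. Put $\epsilon = 1/(2 C_1)$ and $C = C_1 |\pi|^{-1} \n{e}$. Starting with $S_0 = S$, we construct small sets $S_m$, indices $i_m \in I$, elements $f_m \in A$, and vectors $w_m \in P$ as follows.

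\vspace{0.1in}
Given $S_m$, apply Lemma \ref{clearing rows} to $(e,S_m,\epsilon)$ to obtain a small set $S'_m$ and vectors $\eta_j$. If
\begin{equation}
\label{stop}
\pi e_{ij} \in \sum_{l < m} A_{\leq 1} f_l \qquad \text{for all } i \in I \setminus S'_m \text{ and } j \in I,
\end{equation}
we stop. Otherwise, we choose a pair $(i,j)$ violating \eqref{stop}, and put
\[
i_m = i, \qquad f_m = e_{ij}, \qquad w_m = e (\delta_j - \eta_j),
\]
\[
S_{m+1} = S'_m \cup \{ i_m \} \cup \{ i' \in I \mid \n{(w_m)_{i'}} > \epsilon \}.
\]
The $f_m$ are bounded by $\n{e}$ and satisfy $\pi f_m \notin \sum_{l < m} A_{\leq 1} f_l$. By Proposition \ref{almost Noetherian}, the construction stops at some $m = n$. By \eqref{stop} and Lemma \ref{tails}, we then have $\max_{m < n} |f_m(x)| \geq |\pi|$ for all $x \in \Sp(A)$. Proposition \ref{corona} gives $a_m \in A$ with $\n{a_m} \leq C_1$ and $\sum_{m < n} a_m f_m = 1$.

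\vspace{0.1in}
The indices $i_0,\dots,i_{n-1}$ are distinct and lie outside $S$. Let $F$ be the set which they form. We estimate the coordinate of $w_m$ at $i_l$ in three cases.
\begin{itemize}
\item If $l < m$, then $i_l \in S_m$, so the coordinate has norm $\leq \epsilon$ by Lemma \ref{clearing rows} (ii).
\item If $l > m$, then $i_l \notin S_{m+1}$, so the coordinate has norm $\leq \epsilon$.
\item If $l = m$, then $i_m \notin S'_m$, so the coordinate is within $\epsilon$ of $f_m$ by Lemma \ref{clearing rows} (iii).
\end{itemize}
Hence $\n{\lambda_F(w_m) - f_m} \leq \epsilon$. We also have $\n{w_m} \leq |\pi|^{-1} \n{e}$ and $\n{p_S w_m} \leq \epsilon$. By the ultrametric inequality, $w = \sum_{m < n} a_m w_m$ satisfies
\[
\n{w} \leq C, \qquad \n{p_S w} \leq 1/2, \qquad \n{\lambda_F(w) - 1} \leq 1/2,
\]
regardless of the size of $n$. Thus $\lambda_F(w)$ is a unit whose inverse has norm $\leq 1$, and $v = \lambda_F(w)^{-1} w$ has the required properties.
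\end{proof}

\begin{proof}[Proof of Theorem \ref{freeness}]
We keep the notation above. By transfinite recursion on $\alpha < \kappa$, let $(v_{\alpha},F_{\alpha})$ be a pair given by Lemma \ref{unimodular} for the set
\[
S_{\alpha} = \bigcup_{\beta < \alpha} \bigl( F_{\beta} \cup \{ i \in I \mid \n{(v_{\beta})_i} > 1/2 \} \bigr).
\]
This set is small, being a union of fewer than $\kappa$ finite sets. Let $\beta < \alpha$. We have $\n{\lambda_{F_{\beta}}(v_{\alpha})} \leq 1/2$ because $F_{\beta} \subset S_{\alpha}$, and $\n{\lambda_{F_{\alpha}}(v_{\beta})} \leq 1/2$ because $F_{\alpha} \cap S_{\alpha} = \emptyset$.

\vspace{0.1in}
Since the $v_{\alpha}$ are bounded, $\delta_{\alpha} \mapsto v_{\alpha}$ defines a morphism $V \colon c_0(\kappa,A) \to P$. Since the $F_{\alpha}$ are pairwise disjoint, $v \mapsto (\lambda_{F_{\alpha}}(v))_{\alpha < \kappa}$ defines a morphism $\Lambda \colon P \to c_0(\kappa,A)$. The estimates give $\n{\Lambda V - 1} \leq 1/2$, so $\Lambda V$ is invertible. Hence $c_0(\kappa,A) \cong c_0(I,A)$ is isomorphic to a direct summand of $P$. By Proposition \ref{swindle}, $P$ is free.
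\end{proof}

The {\it rank} of a Banach vector bundle on a connected affinoid space is now defined as follows. It is the usual rank if the module of global sections is finitely generated, and it is the cardinality of $I$ if this module is isomorphic to $c_0(I,A)$ with $I$ infinite. The fibre at any point determines the rank, because elements of a $c_0$-space have countable support. A Banach vector bundle on any connected separated rigid space therefore has a well-defined rank. Theorems \ref{Kiehl} and \ref{freeness} give the following.

\begin{crl}
\label{affinoid Oka}
Every Banach vector bundle of infinite rank on a connected affinoid space is trivial.
\end{crl}

\section{Application to quasi-Stein and Stein spaces}
\label{Application}

A rigid space $X$ is {\it quasi-Stein} if it has an admissible cover by affinoid opens $X_1 \subset X_2 \subset \cdots$, with algebras $A_n$, such that each restriction $A_{n+1} \to A_n$ has dense image. We call $X$ {\it Stein} if the cover can be chosen so that, in addition, for each $n$ there is a surjection $k \ang{T_1,\dots,T_m} \to A_{n+1}$ under which the images of the $T_i$ have supremum norm $< 1$ on $X_n$ (cf.\ \cite{Kie67b} \S 2). Open polydiscs and analytifications of affine varieties are Stein. We first extend Kiehl's Theorems A and B.

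\begin{crl}
\label{A and B}
Let $\cF$ be a Banach vector bundle on a quasi-Stein space $X$. Then $\cF(X) \to \cF(X_n)$ has dense image for all $n$, and $H^i(X,\cF) = 0$ for all $i > 0$.
\end{crl}

\begin{proof}
By Theorem \ref{Kiehl}, $\cF$ is acyclic on each $X_n$, and $\cF(X_n) \cong \cF(X_{n+1}) \widehat{\otimes}_{A_{n+1}} A_n$. Hence the cohomology of $\cF$ on $X$ is the derived limit of the tower of Banach spaces $\cF(X_n)$, and the transition maps have dense images. Both assertions follow from the topological Mittag-Leffler theorem.
\end{proof}

On a Stein space, the bundle itself is determined by its rank as soon as the rank is infinite.

\begin{thm}
\label{Oka}
Every Banach vector bundle of infinite rank on a connected Stein space is trivial.
\end{thm}

To match the trivialisations on the $X_n$, we need an approximation theorem for invertible matrices. We call an element of $\GL_I(A)$ {\it elementary} if it has the form $1 + N$ with $N = p_{I_1} N p_{I_2}$ for disjoint subsets $I_1, I_2 \subset I$. Its inverse $1 - N$ is again elementary. The following lemma adapts the method of \cite{Kui65}, with Lemma \ref{clearing rows} in place of orthogonality.

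\begin{lmm}
\label{Kuiper}
Let $A$ be an affinoid algebra and $I$ an infinite set. Every $g \in \GL_I(A)$ is a finite product of elementary matrices.
\end{lmm}

\begin{proof}
We may assume $A \neq 0$. Let $\kappa$ be the cardinality of $I$, and put $\epsilon = |\pi|/(2 \n{g^{-1}})$. By recursion on $\alpha < \kappa$, we choose indices $j_{\alpha}, l_{\alpha} \in I$ and a finitely supported vector $\xi_{\alpha}$, and we write $E_{\alpha}$ for the finite set of indices at which $g(\delta_{j_{\alpha}} - \xi_{\alpha})$ has a coordinate of norm $> \epsilon$.

\vspace{0.1in}
Let $Z_{\alpha}$ be the union over $\beta < \alpha$ of $\{ j_{\beta}, l_{\beta} \}$, $E_{\beta}$, and the support of $\xi_{\beta}$. Its cardinality is less than $\kappa$. Apply Lemma \ref{clearing rows} to the restriction of $g$ to $c_0(I \setminus Z_{\alpha},A)$, with $S = Z_{\alpha}$. We obtain a set $J' \subset I \setminus Z_{\alpha}$ of cardinality less than $\kappa$ and vectors $\eta_j$. Choose $j_{\alpha} \notin Z_{\alpha} \cup J'$, put $\xi_{\alpha} = \eta_{j_{\alpha}}$, and choose $l_{\alpha} \notin Z_{\alpha} \cup E_{\alpha} \cup \{ j_{\alpha} \}$.

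\vspace{0.1in}
The sets $J = \{ j_{\alpha} \}_{\alpha < \kappa}$ and $L = \{ l_{\alpha} \}_{\alpha < \kappa}$ are disjoint and have cardinality $\kappa$, and each $\xi_{\alpha}$ is supported outside $J$. Let $u$ be the elementary matrix which sends $\delta_{j_{\alpha}}$ to $\delta_{j_{\alpha}} - \xi_{\alpha}$ and fixes the other basis vectors. Put $g_1 = gu$. The entry of $g_1$ at $(l_{\beta},j_{\alpha})$ has norm $\leq \epsilon$. For $\beta < \alpha$ this follows from Lemma \ref{clearing rows} (ii), and for $\beta \geq \alpha$ from $l_{\beta} \notin E_{\alpha}$. Since $\n{g_1^{-1}} \leq |\pi|^{-1} \n{g^{-1}}$, we obtain
\[
\n{p_J g_1^{-1} (1 - p_L) g_1 p_J - p_J} = \n{p_J g_1^{-1} p_L g_1 p_J} \leq 1/2.
\]
Hence the block of $g_1$ from $c_0(J,A)$ to $c_0(I \setminus L,A)$ has a bounded left inverse $\Theta$.

\vspace{0.1in}
Let $\theta \colon c_0(J,A) \to c_0(L,A)$ be the isomorphism $\delta_{j_{\alpha}} \mapsto \delta_{l_{\alpha}}$. Multiplying $g_1$ on the left by the elementary matrix $1 + (\theta - p_L g_1 p_J) \Theta (1 - p_L)$ turns its $(L,J)$-block into $\theta$. If $b$ denotes the $(J,J)$-block, a further multiplication on the left by $1 + (p_J - b) \theta^{-1} p_L$ turns that block into the identity. One more elementary row operation and one elementary column operation then give a matrix $\diag(h,1)$, where $h \in \GL_{I \setminus J}(A)$ and $1$ is the identity of $c_0(J,A)$.

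\vspace{0.1in}
Both $J$ and $I \setminus J$ have cardinality $\kappa$, so we can identify $J$ with a disjoint union of countably infinitely many copies of $I \setminus J$. Then
\[
\diag(h,1,1,1,\dots) = \diag(h,h^{-1},h,h^{-1},\dots) \, \diag(1,h,h^{-1},h,\dots).
\]
After regrouping the coordinates, the two factors have the forms $\diag(w,w^{-1})$ and $\diag(1,w,w^{-1})$ with $w = \diag(h,h,\dots)$. They are products of elementary matrices by \eqref{Whitehead}.
\end{proof}

\begin{lmm}
\label{Runge}
Let $(X_n)_{n \geq 1}$ be a cover as in the definition of a Stein space, and $I$ an infinite set. The image in $\End_I(A_n)$ of every element of $\GL_I(A_{n+1})$ is a limit, in the operator norm, of images of elements of $\GL_I(A_{n+2})$.
\end{lmm}

\begin{proof}
By Lemma \ref{Kuiper}, it suffices to treat an elementary matrix $1 + N$ with $N = p_{I_1} N p_{I_2}$. Let $f_1,\dots,f_m \in A_{n+1}$ be the images of the variables under the surjection in the definition. By the open mapping theorem, there is a constant $C$ such that each entry $N_{ij}$ lifts to a power series of norm $\leq C \n{N_{ij}}$. Collecting the coefficients, we write $N = \sum_{\nu \in \N^m} N_{\nu} f^{\nu}$ entry by entry, where $N_{\nu} \in \End_I(k)$, $\n{N_{\nu}} \leq C \n{N}$, and $N_{\nu} = p_{I_1} N_{\nu} p_{I_2}$. The $f_i$ are topologically nilpotent in $A_n$, so this series converges in the norm of $\End_I(A_n)$. Truncate it, and approximate the finitely many remaining $f^{\nu}$ by elements of $A_{n+2}$. This gives $N' \in \End_I(A_{n+2})$ with $N' = p_{I_1} N' p_{I_2}$ which is arbitrarily close to $N$ over $A_n$. The matrix $1 + N'$ is elementary, and hence invertible.
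\end{proof}

\begin{proof}[Proof of Theorem \ref{Oka}]
Let $\cF$ be the bundle, and $I$ a set whose cardinality is its rank. By Corollary \ref{affinoid Oka} applied to the connected components of $X_n$, there are isomorphisms $\phi_n \colon c_0(I,\cO_{X_n}) \to \cF|_{X_n}$. We modify $\phi_3, \phi_4, \dots$ successively so that
\begin{equation}
\label{convergence}
\n{\phi_{n+1}^{-1} \phi_{n+2} - 1}_{\End_I(A_m)} \leq 2^{-n} \qquad \text{for all } 1 \leq m \leq n.
\end{equation}
Suppose that $\phi_{n+1}$ has been fixed, and put $g = \phi_{n+2}^{-1} \phi_{n+1} \in \GL_I(A_{n+1})$. By Lemma \ref{Runge}, there is $h \in \GL_I(A_{n+2})$ such that $g^{-1} h$ is as close to $1$ as we wish over $A_n$, and hence over $A_1,\dots,A_n$. Replacing $\phi_{n+2}$ by $\phi_{n+2} h$ gives \eqref{convergence}.

\vspace{0.1in}
Fix $m$. By \eqref{convergence}, the matrices $\phi_{m+1}^{-1} \phi_n$ converge in $\End_I(A_m)$ as $n \to \infty$. The limit is within $1/2$ of the identity, so it is invertible. Thus the $\phi_n$ converge on $X_m$ to an isomorphism $c_0(I,\cO_{X_m}) \to \cF|_{X_m}$. These isomorphisms are compatible with restriction, and they glue to an isomorphism $c_0(I,\cO_X) \to \cF$.
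\end{proof}

\end{document}
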